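\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{\bf A short proof of the $L^p$-$L^q$ estimate behind Zvonkin's
transformation with singular and Lipschitz drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yuan and Zhang on well-posedness,
$L^p$-$L^q$ estimates and Sobolev estimates for parabolic equations whose drift
is the sum of a Lipschitz term and a singular term. The only regularity theorem
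used is the classical one for the heat equation. We freeze the coefficients
along all trajectories of the Lipschitz drift at once, keeping the starting
point of the trajectory as a second space variable. The argument also gives the
endpoint decay rate in all the Sobolev and H\"older estimates, and it corrects
the dependence of the original bounds on a non-zero terminal value.
\end{abstract}

\noindent AMS Subject Classification (2020): 35K15, 35B45, 60H10

\noindent Keywords: Zvonkin's transformation; mixed norm estimates; unbounded
drift; singular drift

\section{Introduction}

Zvonkin \cite{Zv} observed that an irregular drift can be removed from a
stochastic differential equation (SDE) by a change of variables built from a
parabolic equation. The method reached bounded measurable drifts in \cite{Ve},
drifts in $L^q([0,T],L^p(\R^d))$ with $\frac dp+\frac2q<1$ in \cite{KR}, and
multiplicative noise with such drifts in \cite{Zh}. Yuan and Zhang \cite{YZ}
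adapted it to
\begin{equation}\label{sde}
\mathrm dX_t=b(t,X_t)\dd t+b_0(t,X_t)\dd t+\sigma(t,X_t)\dd W_t,
\end{equation}
where $b_0$ is singular in the above sense and $b$ is Lipschitz in space,
possibly unbounded. Their transformation is $\Phi_t(x)=x+\phi(t,x)$, where
\begin{equation}\label{zv}
\partial_t\phi^i+\tfrac12\tr(\sigma\sigma^*\nabla^2\phi^i)
+(b+b_0)\cdot\nabla\phi^i=\lambda\phi^i-b_0^i,\qquad
\phi^i(T,\cdot)=0,\quad 1\le i\le d.
\end{equation}
It rests on their main theorem \cite[Theorem 2.1]{YZ}, which solves and
estimates a class of equations containing \eqref{zv}. This is the theorem that
we prove.

The proof in \cite{YZ} mollifies $b$ and straightens it by a global $C^2$
diffeomorphism, as in \cite{MPV}. It then applies the mixed norm theorem for
variable coefficients of Gallarati and Veraar \cite{GV}, and obtains the lower
order estimates case by case from trace and interpolation theorems. The theorem
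of \cite{GV} is itself substantial, since for $p\ne q$ the local estimates
given by freezing the coefficients do not add up to a global one. In \cite{GV}
it is proved by operator-valued singular integrals, Muckenhoupt weights and
extrapolation. The proof in \cite{XXZZ} uses a product inequality of Krylov for
$q=np$, interpolation, and duality in negative Sobolev spaces. The recent
estimates for unbounded coefficients in \cite{XXZ} are local, with constants
that depend on the local size of the drift.

Our proof needs none of these tools. Let $\theta_t(z)$ be the trajectory of the
Lipschitz drift that starts at $z$, and let $\zeta$ be a cut-off function with
small support. We regard
\[
U(t,z,y)=\zeta(y)\,u(t,\theta_t(z)+y)
\]
as \emph{one} function of time with values in $L^p(\R^{2d})$. Up to a small
term and lower order terms, $U$ solves an equation without drift whose
diffusion matrix does not depend on $y$. A random translation in $y$ turns that
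equation into the heat equation. The translation depends on $z$, but it is
still an isometry of $L^p(\R^{2d})$. So there are no local estimates to add up,
and $p\neq q$ causes no difficulty. Duhamel's formula for $U$ then gives all
the lower order estimates by a single convolution inequality.

Most ingredients are borrowed. The closest work is Krylov's paper \cite{K09},
which treats growing drifts for $p=q$ on top of the solvability theory for
variable leading coefficients. From it we take the cut-off functions moving
with the drift (they originate in \cite{KP10}), the truncation argument for
existence, and the idea of handling terminal data by prolonging the time
interval. Random translations are Krylov's device for coefficients that depend
on time only; see \cite{KP17} and the history given there. Duhamel's formula
for localized solutions is used in \cite{XXZZ}, and Gronwall's inequality is
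applied to $b_0$ as in \cite{YZ}. What we add is to perform the random
translation in $L^p(\R^{2d})$, so that the integration in $z$ precedes the
integration in time. One computation then deals with the variable diffusion,
the unbounded drift and the mixed norm.

Section 2 contains the theorem and its proof, and Section 3 derives the
transformation $\Phi$. We do not revisit the Krylov estimate and the Harnack
inequalities that are later deduced in \cite{YZ}.

We write $\|h\|_{T,\infty}$ for the supremum of $|h|$ on $[0,T]\times\R^d$,
$\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $p'$ for the exponent conjugate
to $p$. Matrices carry the Hilbert--Schmidt norm.

\section{$L^p$-$L^q$ estimates for parabolic equations}

Fix $T>0$ and $\lambda\in\R$. On $[0,T]\times\R^d$ consider the problem
\begin{equation}\label{pde}
\partial_tu+\tr(a\nabla^2u)+(b_1+b_2+b_0)\cdot\nabla u+cu=\lambda u+f,
\qquad u(T,\cdot)=u_T,
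\end{equation}
with measurable coefficients. Only the symmetric part of $a$ enters, so we take
$a$ symmetric. The hypotheses are those of \cite{YZ}.
\begin{description}
\item[(H1)] $\kappa_1I\le a\le\kappa_2I$ for some constants
$0<\kappa_1\le\kappa_2$, and
\[
\omega(\delta):=\sup_{t\in[0,T],\,|x-y|\le\delta}|a(t,x)-a(t,y)|\to0
\quad\text{as }\delta\to0.
\]
\item[(H2)] $b_1$ is Lipschitz in $x$ with $\|\nabla b_1\|_{T,\infty}<\infty$,
and $b_1(\cdot,0)$ is bounded.
\item[(H3)] $\|b_2\|_{T,\infty}+\|c\|_{T,\infty}<\infty$.
\end{description}

For $r<\infty$ let $W^{\alpha,r}$ be the Sobolev--Slobodeckij space on $\R^d$.
By $W^{\alpha,\infty}$ we always mean the H\"older space $C^\alpha(\R^d)$. With
$w(x)=(1+|x|^2)^{-p/2}$ and $L^p_w=L^p(\R^d,w\dd x)$, put
\begin{gather*}
L^p_q(t,T)=L^q([t,T],L^p(\R^d)),\qquad
W^{\alpha,r}_q(t,T)=L^q([t,T],W^{\alpha,r}),\\
\cW^{2,p,w}_{1,q}(t,T)=\big\{u\in W^{2,p}_q(t,T):\
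\partial_tu\in L^q([t,T],L^p_w)\big\}.
\end{gather*}
The last space with $1$ in place of $w$ is denoted by $\cW^{2,p}_{1,q}(t,T)$,
and we write $(T)$ for $(0,T)$. Elements of $\cW^{2,p,w}_{1,q}(T)$ are
continuous in time with values in $L^p_w$, which gives a meaning to the
terminal condition. The equation is to hold almost everywhere.

\begin{thm}\label{main}
Let $p,q\in(1,\infty)$ and $p_1\in[p,\infty]$ satisfy
$\frac d{p_1}+\frac2q<1$. Assume {\bf(H1)}--{\bf(H3)}, $b_0\in L^{p_1}_q(T)$,
$f\in L^p_q(T)$ and $u_T\in B^{2-2/q}_{p,q}(\R^d)$. Put $\mu=\lambda\vee1$ and
\[
D(t)=\|f\|_{L^p_q(t,T)}+\|u_T\|_{B^{2-2/q}_{p,q}}+\mu^{1-1/q}\|u_T\|_p .
\]
{\rm(1)} Problem \eqref{pde} has exactly one solution
$u\in\cW^{2,p,w}_{1,q}(T)$, and for $0\le t\le T$
\begin{equation}\label{est1}
\mu\|u\|_{L^p_q(t,T)}+\|(\partial_t+b_1\cdot\nabla)u\|_{L^p_q(t,T)}
+\|u\|_{W^{2,p}_q(t,T)}
\le C_1\e^{C_1\|b_0\|^q_{L^{p_1}_q(t,T)}}D(t).
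\end{equation}
{\rm(2)} If $\alpha\in[0,2)$, $p_2\in[p,\infty]$, $q_2\in[q,\infty]$ and
\[
\beta_0:=\frac12\Big(2-\alpha+\frac2{q_2}+\frac d{p_2}-\frac2q-\frac dp\Big)>0,
\]
then for $0\le t\le T$ and $0<\beta\le\beta_0$
\begin{equation}\label{est2}
\|u\|_{W^{\alpha,p_2}_{q_2}(t,T)}
\le C_2\,\mu^{-\beta}\,\e^{C_1\|b_0\|^q_{L^{p_1}_q(t,T)}}D(t).
\end{equation}
Here $C_1$ depends only on $d,p,q,p_1,T,\kappa_1,\kappa_2,\omega$,
$\|\nabla b_1\|_{T,\infty}$, $\|b_2\|_{T,\infty}$, $\|c\|_{T,\infty}$ and
$(\lambda-1)^-$, and $C_2$ depends in addition on $\alpha,p_2,q_2$.
\end{thm}

\begin{rem}\label{compare}
This is \cite[Theorem 2.1]{YZ} with $\lambda_0=1$. We have made explicit the
dependence on $\omega,p_1,\alpha$, and that of \eqref{est2} on $b_0$, which are
implicit there. There are two real differences.

First, $\beta=\beta_0$ is always allowed. In \cite{YZ} this requires $q_2=q$
and $p_2<\infty$.

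Second, the last term of $D(t)$ is absent in \cite{YZ}. It makes no difference
if $\lambda$ stays bounded, or if $u_T=0$, as in all the applications in
\cite{YZ}. In general the statement is false without it. Take $a=I$,
$b_0=b_1=b_2=0$, $c=f=0$ and $0\ne u_T\in C_c^\infty(\R^d)$. Then
$u(t)=\e^{(T-t)(\Delta-\lambda)}u_T$, and $\|u\|_{W^{\alpha,p_2}_{q_2}(T)}$ has
the exact order $\lambda^{-1/q_2}$ as $\lambda\to\infty$. In particular
$\lambda\|u\|_{L^p_q(T)}$ grows like $\lambda^{1-1/q}$. Remark \ref{survive}
recovers the bounds that do hold without this term.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

Let $P_t=\e^{\kappa_1t\Delta}$ be the heat semigroup. We quote three classical
facts.
\begin{description}
\item[(F1)] \emph{The heat equation} (see e.g.\ \cite{K01}). Let $n\ge1$ and
$G\in L^q([0,T],L^p(\R^n))$. Then $V(t)=\int_0^tP_{t-s}G(s)\dd s$ belongs to
the space $\cW^{2,p}_{1,q}(T)$ over $\R^n$, solves
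$\partial_tV=\kappa_1\Delta V+G$, and satisfies
$\|\nabla^2V\|_{L^p_q(T)}\le N\|G\|_{L^p_q(T)}$ with $N=N(n,p,q,\kappa_1)$.
\item[(F2)] \emph{The Gagliardo--Nirenberg inequality.} If $\alpha\ge0$,
$r\in[p,\infty]$ and $\gamma:=\alpha+\frac dp-\frac dr<2$, then
\[
\|h\|_{W^{\alpha,r}}\le C\|h\|_p^{1-\gamma/2}\|h\|_{W^{2,p}}^{\gamma/2}.
\]
This is trivial for $\gamma=0$. Otherwise it follows from
$(L^p,W^{2,p})_{\gamma/2,1}=B^\gamma_{p,1}\subset B^\alpha_{r,1}\subset
W^{\alpha,r}$; see \cite[Chapter 6]{BL} or \cite[Chapter 2]{Tr}.
\item[(F3)] \emph{The heat semigroup description of the Besov norm}
\cite[Section 2.5.2]{Tr}:
\[
\|g\|_p+\Big(\int_0^1\|P_tg\|^q_{W^{2,p}}\dd t\Big)^{1/q}
\le C\|g\|_{B^{2-2/q}_{p,q}}.
\]
\end{description}

Reversing time and changing the sign of $f$, we replace \eqref{pde} by
\begin{equation}\label{fwd}
\partial_tu=Lu-\lambda u+f,\quad u(0)=g,\qquad
L=\tr(a\nabla^2)+(b_1+b_2+b_0)\cdot\nabla+c.
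\end{equation}
The interval $[t,T]$ becomes $[0,T-t]$. All constants below depend only on an
upper bound for the length of the interval, so it suffices to prove the
estimates on $[0,T]$. We may also assume $\lambda\ge1$, since
$\e^{(\lambda-1)t}u$ solves \eqref{fwd} with $1$ and $\e^{(\lambda-1)t}f$ in
place of $\lambda$ and $f$. From now on the constants do not depend on
$\lambda$.

We shall work with functions $H(z,y)$ on $\R^d\times\R^d$, on which $\nabla$
and $P_t$ act \emph{in $y$ only}. Put
\[
Y=L^p(\R^{2d}),\qquad Y^2=L^p(\R^d_z,W^{2,p}(\R^d_y)),
\]
and let $N$ be the constant of (F1) for $n=2d$. The first lemma treats
coefficients that do not depend on $y$.

\begin{lem}\label{frozen}
Let $A(t,z)\ge\kappa_1I$ be a bounded measurable symmetric matrix function,
continuous in $z$, and let $F\in L^1([0,T],Y)$. Suppose that for every $z$ the
function $U(\cdot,z,\cdot)$ belongs to $\cW^{2,p}_{1,q}(T)$, vanishes for
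$|y|>1$, and solves
\begin{equation}\label{Ueq}
\partial_tU=\tr(A(t,z)\nabla^2U)-\lambda U+F,\qquad U(0)=0.
\end{equation}
Then for $0\le t\le T$
\begin{gather}
U(t)=\int_0^t\e^{-\lambda(t-s)}Q_{s,t}F(s)\dd s,\label{duh}\\
\|\nabla^2U\|_{L^q([0,t],Y)}\le2N\|F\|_{L^q([0,t],Y)},\label{mr}
\end{gather}
where the $Q_{s,t}$ are linear operators with $\|Q_{s,t}\|_{Y\to Y}\le1$ and
$\|Q_{s,t}\|_{Y\to Y^2}\le C(t-s)^{-1}$, $C=C(d,p,\kappa_1,T)$.
\end{lem}

\begin{proof}
Take a $d$-dimensional Brownian motion $W$ and set
\[
\xi_t(z)=\int_0^t\sqrt{2(A(s,z)-\kappa_1I)}\dd W_s,\qquad
(S_tH)(z,y)=H(z,y+\xi_t(z)).
\]
The field $\xi$ is continuous in probability in $(t,z)$, so we may take it
jointly measurable. Each $S_t$ is a random isometry of $Y$ and of $Y^2$ that
commutes with $\nabla$ and with the heat semigroup. Hence
$Q_{s,t}H:=\E\,S_tP_{t-s}S_s^{-1}H$ inherits the stated bounds from $P_{t-s}$.
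Since $\xi_t(z)-\xi_s(z)$ is centred Gaussian with covariance
$2\int_s^t(A(\tau,z)-\kappa_1I)\dd\tau$, for fixed $z$ the operator $Q_{s,t}$
is the Fourier multiplier
$\exp(-\int_s^t\langle A(\tau,z)\eta,\eta\rangle\dd\tau)$. Taking the Fourier
transform of \eqref{Ueq} in $y$ gives \eqref{duh}. This works for every real
$\lambda$.

Next, (F1) remains valid when the Laplacian acts in $y$ only:
\begin{equation}\label{partial}
\Big\|\nabla^2\int_0^{\cdot}P_{\cdot-s}G(s)\dd s\Big\|_{L^q([0,t],Y)}
\le N\|G\|_{L^q([0,t],Y)}.
\end{equation}
Indeed, a dilation of $z$ in (F1) gives this bound for the semigroup generated
by $\kappa_1(\Delta_y+\varepsilon^2\Delta_z)$, with the same $N$. For
$G\in C_c^\infty$ let $\varepsilon\to0$ and use Fatou's lemma. The general case
follows by density.

Finally, put $G=F-\lambda U$. By \eqref{duh} and Young's inequality,
$\|G\|_{L^q([0,t],Y)}\le2\|F\|_{L^q([0,t],Y)}$. Formula \eqref{duh} with
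$(0,G)$ in place of $(\lambda,F)$ reads
\[
U(\tau)=\E\,S_\tau\int_0^\tau P_{\tau-s}S_s^{-1}G(s)\dd s .
\]
Apply Minkowski's inequality, and then \eqref{partial} under the expectation.
As the $S_\tau$ are isometries, we obtain \eqref{mr}.
\end{proof}

The second lemma contains all the a priori estimates.

\begin{lem}\label{apriori}
Under the assumptions of Theorem \ref{main}, let $u\in\cW^{2,p,w}_{1,q}(T)$
solve \eqref{fwd} with $g=0$ and $\lambda\ge1$. Then there is a function
$\psi\ge0$ on $[0,T]$ such that
\begin{equation}\label{ap1}
\|\psi\|_{L^q(0,T)}+\|u\|_{W^{2,p}_q(T)}+\|b_0\cdot\nabla u\|_{L^p_q(T)}
\le C\e^{C\|b_0\|^q_{L^{p_1}_q(T)}}\|f\|_{L^p_q(T)},
\end{equation}
and, for all $\alpha,r,\gamma$ as in {\rm(F2)} and all $t\in[0,T]$,
\begin{equation}\label{ap2}
\|u(t)\|_{W^{\alpha,r}}
\le C_{\alpha,r}\int_0^t\e^{-\lambda(t-s)}(t-s)^{-\gamma/2}\psi(s)\dd s .
\end{equation}
\end{lem}

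\begin{proof}
\emph{Step (i): from $u$ to $U$.} Define $\theta$ by
$\theta_t(z)=z-\int_0^tb_1(s,\theta_s(z))\dd s$. By (H2) this equation can be
solved forwards and backwards in time. So $\theta_t$ is a bijection of $\R^d$,
and $\theta_t$ and $\theta_t^{-1}$ have Lipschitz constants at most
$\exp(T\|\nabla b_1\|_{T,\infty})$. Consequently
\begin{equation}\label{vol}
\int_{\R^d}h(\theta_t^{\pm1}(z))\dd z\le C\int_{\R^d}h(z)\dd z,\qquad h\ge0.
\end{equation}
Fix $\delta\in(0,1]$ with $4N\omega(\delta)\le1$, and fix
$\zeta\in C_c^\infty(\{|y|<\delta\})$ with $\int\zeta^2\dd y=1$. For a function
$h(t,x)$ write $\tilde h(t,z,y)=h(t,\theta_t(z)+y)$. By \eqref{vol},
\begin{equation}\label{lift}
\|\mathbf 1_{\{|y|<\delta\}}\tilde h(t)\|_Y\le C\|h(t)\|_p .
\end{equation}
Put $U=\zeta(y)\tilde u$ and $A(t,z)=a(t,\theta_t(z))$. For fixed $z$ the path
$t\mapsto\theta_t(z)$ is Lipschitz, and $w$ is bounded below on bounded sets.
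The chain rule for Sobolev functions therefore shows that
$U(\cdot,z,\cdot)\in\cW^{2,p}_{1,q}(T)$ and that \eqref{Ueq} holds with
\begin{align*}
F={}&\tr\big((\tilde a-A)\nabla^2U\big)
+\zeta\tilde f+\zeta\,\tilde b_0\cdot\nabla\tilde u\\
&+\Big[\zeta\big(\tilde b_1-b_1(t,\theta_t(z))+\tilde b_2\big)
-2\tilde a\nabla\zeta\Big]\cdot\nabla\tilde u
+\Big[\zeta\tilde c-\tr(\tilde a\nabla^2\zeta)\Big]\tilde u .
\end{align*}
For $|y|<\delta$ we have $|\tilde a-A|\le\omega(\delta)$ and
$|\tilde b_1-b_1(t,\theta_t(z))|\le\|\nabla b_1\|_{T,\infty}$. In particular
both square brackets are bounded. Let $\frac1{r_1}=\frac1p-\frac1{p_1}$ and
\[
\psi(t)=\|F(t)\|_Y,\qquad \rho(t)=1+\|b_0(t)\|_{p_1},\qquad
m(t)=\|u(t)\|_{W^{1,p}}+\|u(t)\|_{W^{1,r_1}} .
\]
By \eqref{lift} and H\"older's inequality,
\begin{equation}\label{Fest}
\psi(t)\le\frac1{4N}\|\nabla^2U(t)\|_Y+C\|f(t)\|_p+C\rho(t)m(t).
\end{equation}
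By \eqref{lift} and (F2), both $\|\nabla^2U(t)\|_Y$ and $m(t)$ are at most
$C\|u(t)\|_{W^{2,p}}$, so they belong to $L^q(0,T)$. Hence
$\psi\in L^{q/2}(0,T)$. Since $q>2$, Lemma \ref{frozen} applies.

\smallskip
\emph{Step (ii): from $U$ back to $u$.} Set
\[
(\Pi_tH)(x)=\int_{\R^d}\zeta(x-z)\,H(\theta_t^{-1}(z),x-z)\dd z .
\]
Then $\Pi_tU(t)=u(t)$, because $\int\zeta^2\dd y=1$. H\"older's inequality and
\eqref{vol} show that $\Pi_t:Y\to L^p$ is bounded uniformly in $t$. The same
holds for $\Pi_t:Y^2\to W^{2,p}$, since derivatives in $x$ fall only on $\zeta$
and on the second argument of $H$. By (F2) and the bounds on $Q_{s,t}$,
\[
\|\Pi_tQ_{s,t}H\|_{W^{\alpha,r}}\le C_{\alpha,r}(t-s)^{-\gamma/2}\|H\|_Y .
\]
Applying $\Pi_t$ to \eqref{duh} now proves \eqref{ap2}.

\smallskip
\emph{Step (iii): Gronwall's inequality.} The two norms in $m$ correspond to
$\gamma=1$ and $\gamma=1+d/p_1$. Thus \eqref{ap2} gives
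\begin{equation}\label{mest}
m(t)\le C\int_0^tk(t-s)\psi(s)\dd s,\qquad k(\tau)=\tau^{-(1+d/p_1)/2}.
\end{equation}
Since $\frac d{p_1}+\frac2q<1$, we have $k\in L^\ell(0,T)$ with
$\frac1\ell=1-\frac1q-\varepsilon$ for some $\varepsilon>0$.

We first check that $\psi\in L^q$. If $\psi\in L^\nu$ with $q/2\le\nu<q$, then
\eqref{mest} and the inequalities of Young and H\"older give
$\rho m\in L^{\nu_1}$, where
$\frac1{\nu_1}=(\frac1\nu-\varepsilon)\vee\frac1q$. By \eqref{Fest} also
$\psi\in L^{\nu_1}$. Starting from $\nu=q/2$ we reach $q$ in finitely many
steps.

So $\Psi(t):=\int_0^t\psi(s)^q\dd s$ is finite, and $m(t)^q\le C\Psi(t)$ by
\eqref{mest} and H\"older's inequality. Take the $L^q(0,t)$ norm in
\eqref{Fest}. By \eqref{mr} the first term on the right contributes at most
$\frac12\Psi(t)^{1/q}$, and so
\[
\Psi(t)\le C\|f\|^q_{L^p_q(T)}+C\int_0^t\rho(s)^q\,\Psi(s)\dd s .
\]
Gronwall's inequality gives the bound for $\psi$ in \eqref{ap1}. The other two
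bounds follow from \eqref{mr} and $\sup m\le C\|\psi\|_{L^q(0,T)}$, because
\[
\|u(t)\|_{W^{2,p}}\le C\|U(t)\|_{Y^2}\le C\big(\|\nabla^2U(t)\|_Y+m(t)\big),
\qquad \|(b_0\cdot\nabla u)(t)\|_p\le\rho(t)m(t),
\]
and the factor $\|\rho\|_{L^q(0,T)}$ can be absorbed into the exponential.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Step (i): the estimates for $g=0$, and uniqueness.} Let
\[
\gamma=\alpha+\frac dp-\frac d{p_2},\qquad \frac1\ell=1-\frac1q+\frac1{q_2}.
\]
Then $\beta_0=\frac1\ell-\frac\gamma2$. As $\beta_0>0$, we have $\gamma<2$ and
\[
\|\e^{-\lambda\tau}\tau^{-\gamma/2}\|_{L^\ell(0,\infty)}=C\lambda^{-\beta_0}.
\]
Young's inequality in \eqref{ap2}, together with \eqref{ap1}, gives
\eqref{est2}. The choice $(\alpha,p_2,q_2)=(0,p,q)$ bounds
$\lambda\|u\|_{L^p_q(T)}$. Then \eqref{ap1} and the equation bound
$(\partial_t-b_1\cdot\nabla)u$, which completes \eqref{est1} in reversed time.
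Uniqueness for every $g$ follows by linearity.

\smallskip
\emph{Step (ii): existence for $g=0$.} Suppose first that $b_0$ and $b_1$ are
bounded. The operators
\[
\partial_t+\lambda-(1-s)\kappa_1\Delta-sL,\qquad 0\le s\le1,
\]
are bounded from $\{u\in\cW^{2,p}_{1,q}(T):u(0)=0\}$ to $L^p_q(T)$. By Step (i)
they are bounded below uniformly in $s$. The operator with $s=0$ is onto by
(F1), applied to $\e^{\lambda t}f$. By the method of continuity, so is the one
with $s=1$.

In general, for $i=0,1$ replace $b_i$ by $b_i^n=\pi_n\circ b_i$, where $\pi_n$
is the nearest point projection onto the ball $\{|x|\le n\}$. This increases
neither $|b_i|$ nor the Lipschitz constant of $b_1$. By Step (i) and the linear
growth of $b_1$, the corresponding solutions $u_n$ are bounded in the reflexive
space $\cW^{2,p,w}_{1,q}(T)$. A subsequence converges weakly to some $u$, and
$u(0)=0$. By (F2), $\nabla u_n\to\nabla u$ weakly in $L^{r_1}_q(T)$. For a test
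function $\chi$ we have $\chi b_i^n\to\chi b_i$ strongly in $L^{r_1'}_{q'}(T)$
by dominated convergence, since $r_1'<p_1$ and $q'<q$. Hence
$b_i^n\cdot\nabla u_n\to b_i\cdot\nabla u$ as distributions, and $u$ solves
\eqref{fwd}.

\smallskip
\emph{Step (iii): general $g$.} For $-1\le t<0$ put $a=\kappa_1I$,
$b_0=b_1=b_2=0$, $c=0$ and
\[
v(t)=(1+t)\e^{\lambda t}P_{-t}g,\qquad
f=(\partial_t-\kappa_1\Delta+\lambda)v
=\e^{\lambda t}P_{-t}g+2(\lambda-\kappa_1\Delta)v .
\]
The extended coefficients satisfy (H1)--(H3) on $[-1,T]$. By (F3),
$v\in\cW^{2,p}_{1,q}(-1,0)$ and
\[
\|f\|_{L^p_q(-1,0)}\le
C\big(\|g\|_{B^{2-2/q}_{p,q}}+\lambda^{1-1/q}\|g\|_p\big).
\]
Steps (i) and (ii) give a solution $u$ on $[-1,T]$ with $u(-1)=0$. By
uniqueness it equals $v$ on $[-1,0]$, so $u(0)=g$. Its restriction to $[0,T]$
solves \eqref{fwd}, and the estimates of Step (i) on $[-1,T]$ give \eqref{est1}
and \eqref{est2}.
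\end{proof}

The theorem is now proved. The next remark only completes the comparison with
\cite{YZ}.

\begin{rem}\label{survive}
The last term of $D(t)$ can be dropped from the bound for $\|u\|_{W^{2,p}_q}$.
It can also be dropped from \eqref{est2} if $\beta\le1/q_2$, unless
$\beta=\beta_0=1/q_2$; then $C_2$ depends on $\beta$ as well.

To see this we may assume $f=0$ and $\lambda\ge1$. In forward time
$u(t)=\e^{(1-\lambda)t}u^1(t)$, where $u^1$ is the solution for $\lambda=1$.
This gives the first claim. For the second, Lemma \ref{apriori} for the
extension of $u^1$ to $[-1,T]$ yields
\[
\|u(t)\|_{W^{\alpha,p_2}}
\le C\e^{-\lambda t}\int_{-1}^t(t-s)^{-\gamma/2}\psi(s)\dd s,
\qquad
\|\psi\|_{L^q}\le C\e^{C\|b_0\|^q_{L^{p_1}_q(T)}}\|g\|_{B^{2-2/q}_{p,q}} .
\]
The part $s>0$ is estimated as in Step (i). Since
$\frac1{q'}-\frac\gamma2=\beta_0-\frac1{q_2}$, H\"older's inequality bounds the
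part $s<0$ by $C\e^{-\lambda t}t^{\beta-1/q_2}\|\psi\|_{L^q}$. The $L^{q_2}$
norm of this function is at most $C\lambda^{-\beta}\|\psi\|_{L^q}$.

The restrictions on $\beta$ cannot be removed. The example of Remark
\ref{compare} excludes $\beta>1/q_2$. If $p_2=p<q=q_2$ and $\alpha=2-2/q$, then
$\beta_0=1/q_2$. The bound with $\beta=\beta_0$ in the same example would give,
as $\lambda\to\infty$, the false embedding
$B^\alpha_{p,q}\subset W^{\alpha,p}=B^\alpha_{p,p}$.
\end{rem}

\section{Applications}

We record how Theorem \ref{main} produces the transformation of \cite{YZ} for
the SDE \eqref{sde}.

\begin{cor}
Let $a=\frac12\sigma\sigma^*$ satisfy {\bf(H1)}, let $b$ satisfy {\bf(H2)}, and
let $b_0\in L^p_q(T)$, where $p,q\in(1,\infty)$ and
$\eta_0:=1-\frac dp-\frac2q>0$. For $\lambda\ge1$ the system \eqref{zv} has a
unique solution $\phi$ with components in $\cW^{2,p,w}_{1,q}(T)$, and
\[
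\sup_{t\in[0,T]}\|\phi(t,\cdot)\|_{C^{1+\eta}}
\le C\lambda^{-(\eta_0-\eta)/2},\qquad 0\le\eta<\eta_0,
\]
with $C$ independent of $\lambda$. For large $\lambda$, each
$\Phi_t(x)=x+\phi(t,x)$ is a $C^1$ diffeomorphism of $\R^d$ with
\[
\tfrac12|x-y|\le|\Phi_t(x)-\Phi_t(y)|\le\tfrac32|x-y|,\qquad
\big(\partial_t+\tr(a\nabla^2)+(b+b_0)\cdot\nabla\big)\Phi=b+\lambda\phi .
\]
The transformed drift $(b+\lambda\phi)(t,\Phi_t^{-1}(\cdot))$ is Lipschitz
uniformly in $t$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $p_1=p$, $b_1=b$, $b_2=0$, $c=0$, $f=-b_0^i$,
$u_T=0$ and $(\alpha,p_2,q_2)=(1+\eta,\infty,\infty)$. By \eqref{ap2} the bound
holds at every $t$. Choose $\lambda$ so that
$\|\nabla\phi\|_{T,\infty}\le\frac12$. The two-sided bound follows, and
$\Phi_t$ is a diffeomorphism by the contraction principle and the inverse
function theorem. The equation for $\Phi$ restates \eqref{zv}. The transformed
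drift has Lipschitz constant at most $2\|\nabla b\|_{T,\infty}+\lambda$.
\end{proof}

\end{document}
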